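\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Singular points of type $A_3$, $A_4$, $A_5$ on quintics]
{The maximal numbers of singular points of type $A_3$, $A_4$ and $A_5$
on a quintic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the maximal number of singular points of type $A_3$,
$A_4$, $A_5$ on a normal complex quintic surface is $13$, $11$, $8$,
respectively. In each case we write down a quintic attaining
Varchenko's spectral bound. The quintic with eleven points of type
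$A_4$ is defined over $\bbQ$, and its minimal resolution has the
maximal Picard number $45$.
\end{abstract}
\maketitle

A surface singularity is of type $A_j$ if it is analytically
isomorphic to $xy=z^{j+1}$. It is a classical problem to find the
largest number $\mu_{A_j}(d)$ of such points on a surface of degree
$d$ in $\bbP^3_{\bbC}$ with isolated singularities. For $d\le 4$ one
can appeal to the classification of cubic surfaces and to the Torelli
theorem for K3 surfaces. From $d=5$ on the surfaces with rational
double points are of general type, and no comparable existence theorem
is available.

For nodes on quintics the answer is $\mu_{A_1}(5)=31$. The example is
due to Togliatti \cite{To} and the upper bound to Beauville \cite{Be}.
For cusps, Barth \cite{Ba} found a quintic with $15$ points of type
$A_2$, Rito \cite{Ri} one with $17$, and recently Borisov and Rito
\cite{BR} one with $18$.

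General upper bounds for $\mu_{A_j}(d)$ were obtained by Varchenko
\cite{Va} and by Miyaoka \cite{Mi}. Labs \cite{La} gave a general
construction, and tabulated the known bounds for $j\le 4$. For
quintics with higher singularities the situation was as follows.

\begin{theorem}\cite{Va},\cite{La}\label{known}
$$10\le \mu_{A_3}(5)\le 13,\qquad 10\le \mu_{A_4}(5)\le 11.$$
\end{theorem}

Both lower bounds come from the ten nodes of five general lines in the
plane. We know of no later improvement of either inequality. In this
paper we close both gaps, and settle the next case as well.

\begin{theorem}\label{main}
$$\mu_{A_3}(5)=13,\qquad \mu_{A_4}(5)=11,\qquad \mu_{A_5}(5)=8.$$
\end{theorem}

The upper bounds are Varchenko's, and are recalled in Proposition
\ref{upper}. The new part is that they are attained, in contrast with
the situation for the known examples.

\begin{theorem}\label{examples}
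There are quintic surfaces $X_3$, $X_4$, $X_5$ in $\bbP^3_{\bbC}$ with
the following properties.
\begin{enumerate}
\item The surface $X_3$ has exactly $13$ singular points, all of type
$A_3$. It is defined over $\bbQ(\sqrt{-2})$ by the equation
\eqref{X3}.
\item The surface $X_4$ has exactly $11$ singular points, all of type
$A_4$. It is defined over $\bbQ$ by the equation
$$\prod_{k=0}^{4}(t+\zeta^kx+\zeta^{2k}y+\zeta^{3k}z)=t^5,$$
where $\zeta$ is a primitive fifth root of unity.
\item The surface $X_5$ has exactly $8$ singular points, all of type
$A_5$. It is defined by the equation \eqref{X5}.
\end{enumerate}
\end{theorem}

In particular Theorem \ref{main} remains true if one only admits
surfaces all of whose singular points have the given type.

Each of the three surfaces is a cyclic cover of a simpler surface, of
degree $4$, $5$ and $4$ respectively, and most of its singular points
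can be read off from the branch curve or from a discriminant. The use
of such covers to multiply singular points goes back at least to
B.~Segre \cite{Se}. The ten singular points of $X_4$ on the plane
$t=0$ are those of the five-line construction. The eleventh is
obtained by placing five planes so that the product of their affine
equations has only one critical point outside the planes. All the
computations below can be checked by hand.

Sch\"utt \cite{Sc} gave the first quintic whose minimal resolution has
the maximal Picard number $45$. It has four singular points of type
$A_9$. Theorem \ref{examples} provides a different example, in which
the maximality is explained by the singular points alone.

\begin{corollary}\label{picard}
The minimal resolution of $X_4$ has Picard number $45$. Its
N\'eron--Severi group is generated over $\bbQ$ by the hyperplane class
and the exceptional curves.
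\end{corollary}

\begin{remark}
We do not treat $j=2$ or $j\ge 6$. In particular we do not know
whether the bounds $\mu_{A_6}(5)\le 7$ and $\mu_{A_7}(5)\le 6$ of
Proposition \ref{upper} are attained.
\end{remark}

\bigskip
{\bf Notation}
\begin{itemize}
\item $i=\sqrt{-1}$, \ $\theta=\sqrt{-2}$, \ $\zeta=\exp(2\pi i/5)$
\item $f_x$: the partial derivative of $f$ with respect to $x$
\item node, tacnode: a plane curve singularity formed by two smooth
branches with intersection multiplicity $1$, $2$, respectively
\end{itemize}

\section{Preliminaries}

We normalize the spectrum of an isolated hypersurface singularity so
that the spectral numbers of $x^p+y^q+z^r$, counted with multiplicity,
are
$$\frac{k}{p}+\frac{l}{q}+\frac{m}{r},\qquad 0<k<p,\quad 0<l<q,\quad
0<m<r.$$
Thus a point of type $A_j$ has the spectral numbers $1+\frac{m}{j+1}$,
$1\le m\le j$.

\medskip\noindent
{\bf Varchenko's Bound.} (\cite{Va}) {\it Let $X\subset\bbP^3$ be a
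surface of degree $d$ with isolated singularities, and let $\alpha$ be
a real number. Then the singular points of $X$ together have at most
as many spectral numbers in the open interval $(\alpha,\alpha+1)$ as
the singularity $x^d+y^d+z^d$.}

\begin{proposition}\label{upper}
We have $\mu_{A_3}(5)\le 13$, and $\mu_{A_j}(5)\le 44/j$ for all $j$.
\end{proposition}

\begin{proof}
The spectrum of $x^5+y^5+z^5$ is the following.
$$\begin{array}{c|cccccccccc}
\text{number}&\frac35&\frac45&1&\frac65&\frac75&\frac85&\frac95&2&
\frac{11}5&\frac{12}5\\[2pt]\hline
\text{multiplicity}&1&3&6&10&12&12&10&6&3&1
\end{array}$$
The interval $(\frac45,\frac95)$ contains $40$ of these numbers, and
all three spectral numbers of $A_3$. The interval $(1,2)$ contains
$44$ of them, and all $j$ spectral numbers of $A_j$.
\end{proof}

So Theorem \ref{main} follows from Theorem \ref{examples}.

To recognize the singular points we use a standard fact (see
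\cite{AGV}, Part II). Give positive weights to local coordinates. If
the part of lowest weight of a germ $f$ has a singularity of type
$A_j$, then so does $f$.

\begin{lemma}\label{A3}
Give the local coordinates $u_1,u_2,w$ the weights $2,2,1$. Assume
that the part of lowest weight of $f$ is $Q(u_1,u_2,w^2)$, where $Q$
is a quadratic form. If both $Q$ and the binary form $Q(u_1,u_2,0)$
are nondegenerate, then $f$ has a singularity of type $A_3$.
\end{lemma}

\begin{proof}
A substitution $u_k\mapsto u_k+c_kw^2$ turns $Q(u_1,u_2,w^2)$ into
$Q(u_1,u_2,0)+cw^4$, and $c\neq0$ because $Q$ is nondegenerate.
\end{proof}

\section{The Proof of Theorem \ref{examples}}

\subsection{The case: 13 singular points of type $A_3$}

Put $u=1+\theta$ and $r=1+2\theta$. We use the following polynomials
in one variable $x$:
\begin{gather*}
a=x-1+2\theta,\qquad b=rx-6-2\theta,\qquad c=ux-4,\qquad q=x^2+8c,\\
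d=(16+14\theta)x-63,\qquad e=(1-4\theta)x+8u,\\
E=rx^2-(26-2\theta)x+16(1-2\theta).
\end{gather*}
With a second variable $Z$, put
\begin{gather*}
G_1=Z-q,\qquad G_2=(b-1)Z-2cb^2,\\
L=Z-8c,\qquad P=L-x(b-2),\qquad M=(P+2a)^2-4a^2d.
\end{gather*}
Let $X_3\subset\bbP^3$ be the closure of the surface in $\bbC^3$, with
coordinates $x,z,w$, defined by
\begin{equation}\label{X3}
f:=w^4+2w^2zP+4G_1G_2=0,\qquad\text{where } Z=z^2.
\end{equation}
As polynomials in $x$ and $z$, the factors $P$, $G_1$, $G_2$ have
degree $2$, $2$, $3$. So $X_3$ is a quintic. It is invariant under the
order $4$ automorphism $(x,z,w)\mapsto(x,-z,iw)$.

\begin{lemma}\label{identities}
The following identities hold.
\begin{enumerate}
\item On the curve $G_1=0$ we have $L=x^2$, $P=-2\theta xa$ and
$G_2=-ae^2$.
\item On the curve $L=0$ we have $P=-x(b-2)$ and $M=E^2$.
\item $ZP^2-LM=4G_1G_2$. Hence $f=(w^2+zP)^2-LM$.
\end{enumerate}
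\end{lemma}

\begin{proof}
(1) Substitute $Z=x^2+8c$. Then $L=x^2$ and
$P=x(x-b+2)=-2\theta xa$. Moreover $G_2=(b-1)x^2-2c(b-2)^2$. Both this
polynomial and $-ae^2$ expand to
$$(31+8\theta)x^3+(-207+102\theta)x^2+(16-464\theta)x+448+256\theta.$$

\medskip\noindent
(2) The formula for $P$ is clear. Substitute it into
$M=P^2+4aP+4a^2(1-d)$. Both the result and $E^2$ expand to
\begin{multline*}
(-7+4\theta)x^4-(68+100\theta)x^3+(956-104\theta)x^2\\
+(-576+1728\theta)x-1792-1024\theta.
\end{multline*}

\medskip\noindent
(3) The left hand side is equal to $8cP^2-L(4aP+4a^2(1-d))$. So both
sides are quadratic in $Z$, with the same leading coefficient
$8c-4a=4(b-1)$. It is enough to compare them at two values of $Z$ in
$\bbC(x)$. At $Z=8c$ both are equal to $8cx^2(b-2)^2$. At $Z=q$ the
right hand side vanishes, and (1) gives
$$P^2=-8x^2a^2,\qquad M=a^2\bigl(-8x^2-8\theta x+4(1-d)\bigr)=-8a^2q.$$
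Since $L=x^2$ there, the left hand side vanishes too.
\end{proof}

We need to know that various roots of the above polynomials are
distinct. The discriminants of $E$ and $q$ are $92-104\theta$ and
$64r$, so both have simple roots. Direct substitution gives the
following values, none of which is zero.
\begin{equation}\label{table}
\begin{array}{c|l}
\text{at the root of}&\text{values}\\ \hline
x& E=16(1-2\theta),\quad e=8u\\
a& x=1-2\theta,\quad d=9-18\theta,\quad e=-7+2\theta,\quad
q=1-12\theta\\
b& rx=6+2\theta,\quad rc=-2,\quad r^2q=12-8\theta\\
b-1& rc=-1+\theta\\
b-2& rE=-16-4\theta\\
c& 9E=-8-16\theta,\quad u^2q=16\\
e& (1-4\theta)^2q=-32
\end{array}
\end{equation}

\begin{lemma}\label{curves}
In the affine plane with coordinates $x,Z$ the following hold.
\begin{enumerate}
\item The curve $LM=0$ has exactly two singular points with
$ZP\neq0$. Both are tacnodes.
\item The curve $G_1G_2=0$ has exactly two singular points. One is a
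tacnode, at which $ZP\neq0$. The other is a node, at which $a=P=0$ and
$ZLd\neq0$.
\item The restriction of $G_1G_2$ to the line $Z=0$ has exactly one
multiple root, the root of $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The curve $L=0$ is smooth. In the coordinates $x$ and $Y=P+2a$ the
curve $M=0$ is $Y^2=4a^2d$, so its only singular point is $a=P=0$. By
Lemma \ref{identities}(2) the two curves meet over the two roots of
$E$, each time with multiplicity $2$. At these points $Z=8c$ and
$P=-x(b-2)$ are nonzero by \eqref{table}. In particular both curves
are smooth there.

\medskip\noindent
(2) The curve $G_1=0$ is smooth. By \eqref{table} the curve $G_2=0$
has no point with $b=1$, so it is the graph of a rational function of
$x$ and is smooth as well. By Lemma \ref{identities}(1) the two curves
meet transversally over the root of $a$, and with multiplicity $2$
over the root of $e$. These roots are distinct. On $G_1=0$ we have
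$Z=q$, $L=x^2$ and $P=-2\theta xa$, and the remaining assertions
follow from \eqref{table}.

\medskip\noindent
(3) The restriction is $2qcb^2$. The roots of $q$ are simple, and
$q$, $c$, $b$ are pairwise coprime by \eqref{table}.
\end{proof}

Now we determine the singular points of $X_3$.

\medskip
Case $(a)$: $w\neq0$. Here $x$, $z$ and $v=w^2+zP$ are local
coordinates, and $f=v^2-LM$. A point is singular if and only if $v=0$
and $(x,z)$ is a singular point of the curve $LM=0$. The condition
$v=0$ reads $w^2=-zP$, and it forces $zP\neq0$. So $x,Z$ are local
coordinates on the $(x,z)$-plane, and Lemma \ref{curves}(1) applies.
Over each of the two tacnodes there are two values of $z$, and for each
of them two values of $w$. This gives $8$ points of type $A_3$.

\medskip
On the plane $w=0$ the derivative $f_w$ vanishes. So the singular
points of $X_3$ on it are the singular points of the curve $G_1G_2=0$
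in the $(x,z)$-plane.

\medskip
Case $(b)$: $w=0$, $z\neq0$. There are two singular points over each
of the two points of Lemma \ref{curves}(2).

Over the tacnode we have $f=(2zP+w^2)w^2+4G_1G_2$, where $2zP+w^2$ is
a unit. This gives $2$ points of type $A_3$.

Over the node, $a,P,w$ are local coordinates. Give them the weights
$2,2,1$, and denote by a subscript $0$ the value of a function at the
point. By Lemma \ref{identities}(3), the part of lowest weight of $f$
is
$$(w^2+z_0P)^2-L_0\bigl((P+2a)^2-4d_0a^2\bigr).$$
This is a nondegenerate quadratic form in $a,P,w^2$, since
$L_0d_0\neq0$. Its restriction to $w=0$ is the quadratic part of
$4G_1G_2$ at a node, hence is nondegenerate. By Lemma \ref{A3} we get
$2$ more points of type $A_3$.

\medskip
Case $(c)$: $w=z=0$. Here $f_z$ also vanishes. By Lemma
\ref{curves}(3) there is exactly one singular point, given by $b=0$.
Give the local coordinates $b,z,w$ the weights $2,2,1$. The part of
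lowest weight of $f$ is
$$w^4+2P_0zw^2+4q_0(z^2+2c_0b^2).$$
By \eqref{table}, $q_0c_0\neq0$ and $rP_0=r(2x_0-8c_0)=28+4\theta$.
Hence
$$r^2(P_0^2-4q_0)=704+256\theta\neq0.$$
By Lemma \ref{A3} this point is of type $A_3$.

\medskip
Case $(d)$: the plane at infinity. It cuts $X_3$ in the curve
$$2w^2g(x,z)+4r\,h(x,z)=0,$$
where
$$g=z(z^2-rx^2),\qquad h=x(z^2-x^2)(z^2-2urx^2).$$
The numbers $1$, $r$ and $2ur=-6+6\theta$ are distinct and nonzero, so
$gh$ has no multiple factor. A singular point of the curve has $wg=0$.
If $(x,z)\neq(0,0)$, it would give a multiple root of $h$ or a common
root of $g$ and $h$. So the only singular point of the curve is
$(x:z:w)=(0:0:1)$. The surface is smooth there, because $f$ contains
the monomial $w^4$.

\medskip
Altogether $X_3$ has $8+2+2+1=13$ singular points, all of type $A_3$.

\subsection{The case: 11 singular points of type $A_4$}

Put $\ell_k=t+\zeta^kx+\zeta^{2k}y+\zeta^{3k}z$ and
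$f=\ell_0\ell_1\ell_2\ell_3\ell_4-t^5$. The product is a circulant
determinant, and expanding it gives
\begin{equation}\label{X4}
\begin{split}
f={}&x^5+y^5+z^5-5(t^3yz+tx^3y+txz^3+xy^3z)\\
&+5(t^2x^2z+t^2xy^2+ty^2z^2+x^2yz^2).
\end{split}
\end{equation}
So $X_4=\{f=0\}$ is defined over $\bbQ$.

\medskip
Case $(a)$: $t=0$. A point of $X_4$ on this plane is singular if and
only if at least two of the $\ell_k$ vanish at it. By the Vandermonde
determinant, $t$ and any three of the $\ell_k$ are linearly
independent. So there are exactly ten such points, given by
$t=\ell_k=\ell_m=0$. At each of them $\ell_k,\ell_m,t$ give local
coordinates, and the equation is $(\text{unit})\cdot\ell_k\ell_m=t^5$.
These are $10$ points of type $A_4$.

\medskip
Case $(b)$: $t=1$. No $\ell_k$ vanishes on this part of $X_4$. The
conditions $f_x=f_y=f_z=0$ become
$$\sum_{k=0}^4\frac{\zeta^{mk}}{\ell_k}=0,\qquad m=1,2,3.$$
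By Fourier inversion they mean that $1/\ell_k=\alpha+\beta\zeta^k$ for
some constants $\alpha,\beta$. Then the polynomial
$$(\alpha+\beta T)(1+xT+yT^2+zT^3)-1$$
has degree at most $4$ and vanishes at all fifth roots of unity. It is
therefore zero, which forces $x=y=z=0$.

Give $x,y,z$ the weights $1,2,3$. By \eqref{X4}, the part of lowest
weight of $f$ at this point is
$$x^5-5x^3y+5xy^2+5x^2z-5yz=x^5-5(y-x^2)(z-xy).$$
Since $x$, $y-x^2$, $z-xy$ are local coordinates, the point is of type
$A_4$.

\medskip
Altogether $X_4$ has $11$ singular points, all of type $A_4$.

\subsection{The case: 8 singular points of type $A_5$}

Separate the even and the odd part of a sixth power:
$$(\sigma-1)^6=U(\sigma^2)-\sigma V(\sigma^2),$$
where
$$U(T)=T^3+15T^2+15T+1,\qquad V(T)=6T^2+20T+6=2(T+3)(3T+1).$$
The polynomials $U$ and $V$ are coprime. Choose a root $\beta$ of
$$U'V-UV'=6T^4+40T^3+228T^2+168T+70.$$
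Then $V(\beta)\neq0$, because the roots of $V$ are simple. Put
$\lambda=-U(\beta)/V(\beta)$. The monic cubic $U+\lambda V$ has a
multiple root at $\beta$, so we can write
$$U+\lambda V=(T-\alpha)(T-\beta)^2.$$
Consequently
\begin{equation}\label{sixth}
(\sigma-1)^6=(\sigma^2-\alpha)(\sigma^2-\beta)^2
-(\sigma+\lambda)V(\sigma^2).
\end{equation}

\begin{lemma}\label{generic}
We have $\lambda\neq-1$, \ $\alpha,\beta\notin\{0,1\}$, \
$V(\alpha)\neq0$ and $\lambda^2\neq\alpha$.
\end{lemma}

\begin{proof}
The cubics
$$U-V=(T-1)(T^2+10T+5),\qquad
U-\tfrac16V=T\bigl(T^2+14T+\tfrac{35}{3}\bigr)$$
have simple roots, so $\lambda\neq-1,-\frac16$. The values of
$U+\lambda V$ at $0$ and $1$ are $1+6\lambda$ and $32(1+\lambda)$.
Hence $\alpha,\beta\notin\{0,1\}$. If $V(\alpha)=0$ then
$U(\alpha)=0$, which is impossible. Finally, putting $\sigma=-\lambda$
in \eqref{sixth} gives
$(\lambda^2-\alpha)(\lambda^2-\beta)^2=(\lambda+1)^6\neq0$.
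\end{proof}

Fix a square root $\kappa$ of $\alpha$, and consider the binary forms
\begin{gather*}
m_{\pm}=\kappa t\pm iz,\qquad R=m_+m_-=\alpha t^2+z^2,\\
B=z(R-\beta t^2),\qquad C=2t(R+3t^2)(3R+t^2).
\end{gather*}
Let $X_5\subset\bbP^3$ be the quintic
\begin{equation}\label{X5}
f:=\tfrac12(m_+x^4+m_-y^4)+\lambda tx^2y^2+2Bxy+C=0.
\end{equation}
It is invariant under the order $4$ automorphism
$(x,y)\mapsto(ix,-iy)$. We determine its singular points, using Lemma
\ref{generic} throughout.

\medskip
Case $(a)$: $x=y=0$. A singular point would be a multiple root of $C$.
There is none, since $V(\alpha)\neq0$.

\medskip
Case $(b)$: $z=t=0$. Here $f_z=\frac i2(x^4-y^4)$ and
$f_t=\frac\kappa2(x^4+y^4)+\lambda x^2y^2$. If both vanish then
$\lambda=\pm\kappa$, contrary to $\lambda^2\neq\alpha$.

\medskip
Case $(c)$: exactly one of $x,y$ is zero, say $x$. From $f_y=0$ we get
$m_-=0$, hence $R=0$. Then $f_x=0$ gives $\beta zt^2=0$. Together with
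$m_-=0$ this implies $z=t=0$, which was excluded in Case $(b)$.

\medskip
Case $(d)$: $xy\neq0$ and $(z,t)\neq(0,0)$. At a singular point
$$xf_x-yf_y=2(m_+x^4-m_-y^4)=0,$$
so $m_+$ and $m_-$ are both nonzero. We work near a lift of the point
to $\bbC^4$, and choose holomorphic square roots of $m_{\pm}$ such that
$x^2\sqrt{m_+}=y^2\sqrt{m_-}$ at the point. Put
$$v=\frac{x^2\sqrt{m_+}-y^2\sqrt{m_-}}{\sqrt2},\quad s=xy,\quad
\sigma=\sqrt{m_+}\sqrt{m_-},\quad A=\sigma+\lambda t.$$
The Jacobian of $(v,s)$ with respect to $(x,y)$ is
$2\sqrt2\,x^2\sqrt{m_+}\neq0$ at the point. So $v,s,z,t$ are local
coordinates, and
$$f=v^2+As^2+2Bs+C.$$
Since $\sigma^2=R$ and $R-\alpha t^2=z^2$, the homogeneous form of
\eqref{sixth} is $B^2-AC=(\sigma-t)^6$. Therefore
\begin{equation}\label{normal}
Af=Av^2+(As+B)^2-(\sigma-t)^6.
\end{equation}
At a singular point $f=v=As+B=0$, so $t=\sigma\neq0$. Normalize $t=1$.
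Then $A=1+\lambda\neq0$, and the point satisfies
\begin{equation}\label{points}
z^2=1-\alpha,\qquad xy=s=-\frac{z(1-\beta)}{1+\lambda},\qquad
m_+x^4=s^2.
\end{equation}
There are two values of $z$. For each of them $s\neq0$ and
$m_+m_-=1$, so there are four pairs $(x,y)$. Thus \eqref{points} has
exactly $8$ solutions.

Conversely, at a solution of \eqref{points} we have
$m_+x^4=m_-y^4=s^2$. So the square roots can be chosen as above, and
then $v=0$, $\sigma=1$ and $As+B=0$. In the chart $t=1$ we have
$\sigma^2=\alpha+z^2$ with $z\neq0$. Hence $v$, $As+B$ and $\sigma-1$
are local coordinates centred at the point. By \eqref{normal} it is of
type $A_5$.

\medskip
So $X_5$ has $8$ singular points, all of type $A_5$. This completes
the proof of Theorem \ref{examples}, and with it the proof of Theorem
\ref{main}.

\section{Proof of Corollary \ref{picard}}

Let $\tilde X_4\to X_4$ be the minimal resolution. Since $X_4$ has
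only rational double points, $\tilde X_4$ has the invariants of a
smooth quintic, namely $q=0$, $p_g=4$ and $K^2=5$. By Noether's
formula $b_2(\tilde X_4)=53$, so $h^{1,1}(\tilde X_4)=45$. The $44$
exceptional curves span a negative definite lattice of type
$A_4^{\oplus 11}$. The hyperplane class is orthogonal to them and has
positive square. These $45$ classes are therefore linearly
independent, and they span $H^{1,1}(\tilde X_4)$.

\end{document}
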